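\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\def\lan{\langle}\def\ran{\rangle}
\def\cA{{\mathcal A}}\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}\def\cR{{\mathcal R}}\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}\def\tcF{\tilde{\mathcal F}}
\def\bbN{{\mathbb N}}\def\bbZ{{\mathbb Z}}\def\bbQ{{\mathbb Q}}
\def\bbF{{\mathbb F}}\def\bbE{{\mathbb E}}\def\bbP{{\mathbb P}}
\def\bfa{{\bf a}}\def\bfb{{\bf b}}\def\bfc{{\bf c}}\def\bfd{{\bf d}}
\def\bff{{\bf f}}\def\bfB{{\bf B}}
\def\fkm{{\mathfrak m}}\def\fkS{{\mathfrak S}}
\def\Rh{\cR_{\rm h}}\def\Rnh{\cR_{\rm nh}}
\def\leq{\leqslant}\def\geq{\geqslant}
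\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\udim}{\underline{dim}}

\begin{document}

\title[Tame quivers and canonical bases: a short proof]
{Tame quivers and canonical bases: a short proof of the theorem of Xiao-Xu-Zhao}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In \cite{XXZ}, Xiao, Xu and Zhao attached a PBW basis and a bar-invariant basis to a tame quiver, and identified the latter, index by index, with Lusztig's canonical basis. We give a short proof of this theorem, including the construction of both bases. Triangularity comes from one lemma on flags of submodules, integrality from one application of the coproduct, and the degree bound from the positivity of Green's form as $q\to\infty$. Hall polynomials of tame type, the extended composition algebra, the results of Beck-Nakajima and traces of Frobenius are not used.
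\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $Q$ be a quiver and $\bff$ the positive part of the associated quantized enveloping algebra. By the work of Ringel (\cite{Ri90}) and Green (\cite{Gr}), $\bff$ is the generic composition algebra of $Q$. By the work of Lusztig (\cite{L90,L91}), it has a canonical basis $\bfB$, given by simple perverse sheaves on the representation spaces of $Q$.

For a Dynkin quiver, the isomorphism classes of modules form a PBW basis, and $\bfB$ can be recovered from it by linear algebra (\cite{L90}). For an affine quiver, Lusztig (\cite{L92}, see also \cite{LL,Li}) described the perverse sheaves explicitly. They give elements $B(\bfc,\lambda)$, where $\bfc$ is an aperiodic module without homogeneous regular summands and $\lambda$ is a partition. PBW bases of affine type were obtained from the braid group action by Beck-Chari-Pressley (\cite{BCP}) and Beck-Nakajima (\cite{BN}), and from quiver representations by Deng-Du-Xiao (\cite{DDX}) and Lin-Xiao-Zhang (\cite{LXZ}).

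Xiao-Xu-Zhao (\cite{XXZ}) completed the second approach for every acyclic quiver of affine type. They consider the elements
$$N(\bfc,\lambda)=\lan M(\bfc_-)\ran*\lan M(\bfc_0)\ran*S_\lambda*\lan M(\bfc_+)\ran$$
of the Ringel-Hall algebra, where $S_\lambda$ is a Schur function in the homogeneous regular modules. They expand certain monomials in these elements. A recursion on the coefficients produces a PBW basis $\{E(\bfc,\lambda)\}$ of $\bff$, indexed by the set $\cG^a$ of aperiodic pairs, and from it a bar-invariant basis $\{C(\bfc,\lambda)\}$. The definitions are recalled in Section \ref{sec:main}; we write $(\bfc,\lambda)$ for their index $(\bfc,t_\lambda)$. Their main result is the following.

\begin{thm}[\cite{XXZ}]\label{thm:intro}
Let $Q$ be an acyclic quiver of affine type. Then $C(\bfc,\lambda)=B(\bfc,\lambda)$ for every $(\bfc,\lambda)\in\cG^a$.
\end{thm}

The purpose of this paper is to give a short proof of Theorem \ref{thm:intro} that assumes no result of \cite{XXZ}. The content of the theorem is that $B(\bfc,\lambda)$ has an expansion in the elements $N$ which is unitriangular, has coefficients in $\bbZ[v,v^{-1}]$ independent of the field, and has only negative powers of $v$ off the diagonal. We obtain these three properties as follows.

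\begin{enumerate}
\item \emph{Triangularity.} In \cite{XXZ}, the monomials are expanded component by component. They are then compared with $\bfB$ through a theorem of Li (\cite{Li}), a description of the closures of strata, and Lusztig's trace map (\cite{L98}). Here a single statement about flags (Lemma \ref{lem:flags}) gives the leading terms of a monomial both in the Hall algebra and in $\bfB$. Lusztig's list of the perverse sheaves is recovered on the way.
\item \emph{Integrality.} In \cite{XXZ}, the elements $N$ are shown to span an algebra with generic integral structure constants. This uses \cite{LXZ,Zh} and the Hall polynomials of tame type (\cite{DR}). We never multiply two elements $N$. The coproduct cuts an element of $\bff$ into pieces supported on single components, where the answer is immediate (Proposition \ref{prop:integral}).
\item \emph{The degree bound.} In \cite{XXZ}, this comes from the almost orthogonality of the elements $N$, which rests on \cite{LXZ} and on a coproduct formula of \cite{BN}. We only need a lower bound for the norm. It follows from discarding terms in a sum of squares and counting points of $\bbP^1$ (Lemma \ref{lem:norm}).
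\end{enumerate}

The results we quote are the structure of the module category, the theorem of Ringel and Green, Lusztig's general construction of $\bfB$, and two facts on cyclic quivers: the existence of Hall polynomials and of distinguished words. Each is stated where it is introduced.

Several ideas come from earlier work. The monomials are those of \cite{LXZ,XXZ}. The study of their flags by means of the directedness of the module category goes back to Lusztig (\cite{L92}), Reineke (\cite{Re}) and Li (\cite{Li}), and Proposition \ref{prop:sheaf} is Li's result. Hubery (\cite{Hu}) used the coproduct to prove that Hall numbers are polynomials, and restriction along an ordered decomposition is a basic tool for KLR algebras (see \cite{McN}). The character formula \eqref{eq:char} is from Section 6 of \cite{XXZ}. Bounding coefficients by a norm is an argument of Kashiwara and Lusztig (see \cite[14.2]{L93}).

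Among later developments, Xiao-Xu (\cite{XX}) extended the method of \cite{XXZ} to valued quivers, and Shoji-Zhou (\cite{SZ}) constructed monomial bases for the PBW basis of Beck-Nakajima. Closest to this paper is the work of Wu-Xiao (\cite{WX}). They prove a sheaf-theoretic counterpart of Proposition \ref{prop:integral} and a pointwise purity theorem, and use the relation between $E$ and $N$ from \cite{XXZ} to interpret the transition coefficients geometrically. This also shows that the coefficients are positive, which is not part of Theorem \ref{thm:intro} and is not proved here.

Sections \ref{sec:rep} and \ref{sec:hall} fix the notation and state the quoted results. The lower bound for the norm is proved in Section \ref{sec:norm}, triangularity in Section \ref{sec:mono} and integrality in Section \ref{sec:int}. In Section \ref{sec:main} we construct the two bases and prove Theorem \ref{thm:intro}.

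\section{Representations of affine quivers}\label{sec:rep}

\subsection{Components and tubes}
Let $Q$ be a connected acyclic quiver of affine type. Number its vertex set $I=\{1,\dots,n\}$ so that each arrow goes from a smaller vertex to a larger one. The field $k$ is finite or algebraically closed, and modules are finite dimensional $kQ$-modules. The Euler form satisfies
$$\lan\udim M,\udim N\ran=\dim\Hom(M,N)-\dim\Ext^1(M,N).$$
Let $\delta$ be the minimal positive imaginary root. The \emph{defect} of $\alpha\in\bbN I$ is $\lan\delta,\alpha\ran$, and $|\alpha|=\sum_i\alpha_i$. The following facts are classical (\cite{DlR,Ri84}).

\begin{enumerate}
\item[(R1)] An indecomposable module is preprojective, regular or preinjective according as its defect is negative, zero or positive. An admissible sequence of sinks and sources lists the preprojective ones as $M(\beta_t)$, $t\leq0$, and the preinjective ones as $M(\beta_t)$, $t>0$. Here $\udim M(\beta_t)=\beta_t$, $\End M(\beta_t)=k$, and $M(\beta_t)$ has no self-extensions.
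\item[(R2)] The regular modules form an exact abelian subcategory $\Rnh\times\Rh$, closed under extensions. It is a product of tubes, with no $\Hom$ or $\Ext^1$ between different tubes. We have $\Rnh=J_1\times\dots\times J_s$, where $J_d$ is equivalent to the category of nilpotent representations of a cyclic quiver with $r_d\geq2$ vertices. The dimension vectors of its simple objects $L_{d,j}$, $j\in\bbZ/r_d\bbZ$, do not depend on $k$ and add up to $\delta$. The tubes of $\Rh$ are indexed by the closed points $z$ of a curve $U$, which is $\bbP^1_k$ with $s$ rational points removed. The simple object $Z_z$ of such a tube has $\udim Z_z=(\deg z)\delta$ and $\dim\End Z_z=\deg z$.
\item[(R3)] Call the subcategories
$$\add M(\beta_0),\ \add M(\beta_{-1}),\ \dots,\ \Rnh,\ \Rh,\ \dots,\ \add M(\beta_2),\ \add M(\beta_1)$$
the \emph{blocks}, ordered as written. If $A$ lies in an earlier block than $A'$, then $\Ext^1(A,A')=0=\Hom(A',A)$.
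\item[(R4)] Outside $\Rh$ there is one indecomposable module for each positive real root, there are $\sum_d r_d$ of dimension vector $l\delta$ for each $l\geq1$, and there are no others. Moreover $\sum_d(r_d-1)=n-2$.
\end{enumerate}

For a sequence $\omega=(\alpha^1,\dots,\alpha^p)$ in $\bbN I$, an \emph{$\omega$-flag} of $M$ is a chain of submodules $M=M^0\supseteq\dots\supseteq M^p=0$ with $\udim M^{j-1}/M^j=\alpha^j$. The modules $M^{j-1}/M^j$ are its \emph{factors}.

\begin{lemma}\label{lem:regular}
If all entries of $\omega$ have defect zero, then the factors of an $\omega$-flag of a regular module $M$ are regular. If $M$ lies in $\Rnh$ or in $\Rh$, so do the factors.
\end{lemma}
\begin{proof}
By (R3), $M^j$ has no preinjective summand. Its defect is zero, so it has no preprojective summand either. Now apply (R2).
\end{proof}

\subsection{The index set}
The modules $M(\pi)$ in $J_d$ are indexed by multisegments $\pi=\sum\pi_{j,l}[j;l)$, where $[j;l)$ stands for the indecomposable object with top $L_{d,j}$ and length $l$. One calls $\pi$ \emph{aperiodic} if for every $l$ some $\pi_{j,l}$ is zero. Write $\pi'\leq_G\pi$ if $M(\pi')$ and $M(\pi)$ have the same composition factors in $J_d$ and $\dim\Hom(T,M(\pi'))\geq\dim\Hom(T,M(\pi))$ for all $T\in J_d$. This partial order and the dimensions of these $\Hom$ spaces for given multisegments are independent of $k$.

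Consider triples $\bfc=(\bfc_-,\bfc_0,\bfc_+)$, where $\bfc_-:\bbZ_{\leq0}\to\bbN$ and $\bfc_+:\bbZ_{>0}\to\bbN$ have finite support and $\bfc_0=(\pi_1,\dots,\pi_s)$. We write $\bfc(t)$ for $\bfc_\pm(t)$ and put
$$M(\bfc_\pm)=\bigoplus_tM(\beta_t)^{\oplus\bfc_\pm(t)},\qquad M(\bfc_0)=\bigoplus_dM(\pi_d),$$
and $M(\bfc)=M(\bfc_-)\oplus M(\bfc_0)\oplus M(\bfc_+)$. Every module is isomorphic to $M(\bfc)\oplus Z$ with $Z\in\Rh$ for a unique $\bfc$, which we call its \emph{type}.

Fix $\nu\in\bbN I$. Let $\cG_\nu$ be the finite set of pairs $(\bfc,\lambda)$ such that $\lambda$ is a partition, possibly empty, and $\udim M(\bfc)+|\lambda|\delta=\nu$. The size $m(\bfc)=|\lambda|$ is determined by $\bfc$ and $\nu$. Let $\cG^a_\nu$ be the subset where all $\pi_d$ are aperiodic, and $\cG^a=\bigsqcup_\nu\cG_\nu^a$.

Let $\geq_L$ be the lexicographic order, with $\bfc_-$ read at $0,-1,\dots$ and $\bfc_+$ read at $1,2,\dots$. On the tuples $\bfc_0$, the order $\leq_G$ is taken componentwise.

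\begin{definition}[{\cite[Definition 7.1]{XXZ}}]
For types occurring in $\cG_\nu$, write $\bfc'\prec\bfc$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\bfc'_-\geq_L\bfc_-$ and $\bfc'_+\geq_L\bfc_+$, with at least one inequality strict;
\item[(b)] $\bfc'_\pm=\bfc_\pm$ and $m(\bfc')<m(\bfc)$;
\item[(c)] $\bfc'_\pm=\bfc_\pm$, $m(\bfc')=m(\bfc)$ and $\bfc'_0<_G\bfc_0$.
\end{enumerate}
Write $(\bfc',\lambda')\prec(\bfc,\lambda)$ if $\bfc'\prec\bfc$, or if $\bfc'=\bfc$ and $\lambda'>\lambda$ lexicographically.
\end{definition}

\section{Ringel-Hall algebras and the canonical basis}\label{sec:hall}

\subsection{The algebra $\bff$}
Let $\cZ=\bbZ[v,v^{-1}]$. Let $\bff=\bigoplus_\nu\bff_\nu$ be Lusztig's algebra with generators $\theta_i$, and $\bff_\cZ$ the $\cZ$-subalgebra generated by the divided powers $\theta_i^{(a)}$. It carries the bar involution, the coproduct $r$, and the bilinear form with $(\theta_i,\theta_i)=(1-v^{-2})^{-1}$. We have $r(\bff_\cZ)\subseteq\bff_\cZ\otimes_\cZ\bff_\cZ$ (\cite[Chapter 1]{L93}).

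\begin{lemma}[cf.\ \cite{L92}]\label{lem:count}
We have $|\cG^a_\nu|=\dim\bff_\nu$.
\end{lemma}
\begin{proof}
A multisegment is uniquely the sum of an aperiodic one and of cycles $\sum_j[j;l)$, and such a cycle has dimension vector $l\delta$. So by (R4),
$$\sum_\nu|\cG^a_\nu|e^\nu=\prod_{\alpha>0\text{ real}}(1-e^\alpha)^{-1}\prod_{l\geq1}(1-e^{l\delta})^{-(\sum_dr_d-s+1)},$$
where the summand $1$ in the exponent accounts for the partitions. Now $\sum_dr_d-s+1=n-1$ is the multiplicity of the root $l\delta$. Hence the product is the character of $\bff$ (\cite[Corollary 7.4]{Kac}, \cite[33.1.3]{L93}).
\end{proof}

\subsection{Ringel-Hall algebras}
Let $k=\bbF_q$ and $v_q=\sqrt q$. The algebra $\cH_q$ is the real vector space with basis $u_M$, indexed by the isomorphism classes of modules, and with product
$$u_M*u_N=v_q^{\lan\udim M,\udim N\ran}\sum_Lg^L_{MN}u_L.$$
Here $g^L_{MN}$ counts the submodules of $L$ isomorphic to $N$ with quotient isomorphic to $M$. Put $\lan M\ran=v_q^{-\dim M+\dim\End M}u_M$, and let $h[M]$ denote the coefficient of $\lan M\ran$ in $h\in\cH_q$. Green's form is
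\begin{equation}\label{eq:form}
(h,h')=\sum_Mw(M)\,h[M]\,h'[M],\qquad w(M)=\frac{|\End M|}{|\Aut M|}\geq1.
\end{equation}
Let $r:\cH_q\to\cH_q\otimes\cH_q$ be the adjoint of the product.

The theorem of Ringel and Green (\cite{Ri90,Gr}) gives a ring homomorphism $\Phi_q:\bff_\cZ\to\cH_q$ with $v\mapsto v_q$ and $\theta_i^{(a)}\mapsto\lan S_i^{\oplus a}\ran$, where $S_i$ is the simple module at $i$. It commutes with $r$, and $(\Phi_q(x),\Phi_q(y))$ is the value of $(x,y)$ at $v=v_q$. These maps identify $\bff$ with the generic composition algebra.

Suppose that $\Ext^1(A,A')=0=\Hom(A',A)$. Then $A\oplus A'$ is the only extension of $A$ by $A'$, it has only one submodule isomorphic to $A'$, and its endomorphisms are triangular matrices. Therefore
\begin{equation}\label{eq:split}
\lan A\ran*\lan A'\ran=\lan A\oplus A'\ran,\qquad w(A\oplus A')=w(A)w(A').
\end{equation}

\subsection{Monomials}
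For $\alpha\in\bbN I$ put $\fkm^\alpha=\theta_1^{(\alpha_1)}\cdots\theta_n^{(\alpha_n)}$. For $\omega=(\alpha^1,\dots,\alpha^p)$ put
$$\fkm^\omega=\fkm^{\alpha^1}\cdots\fkm^{\alpha^p},\qquad e(\omega)=\sum_{i\leq j}\lan\alpha^i,\alpha^j\ran.$$
A module of dimension vector $\alpha$ has exactly one flag with factors $S_1^{\oplus\alpha_1},\dots,S_n^{\oplus\alpha_n}$. Hence
\begin{gather}
\Phi_q(\fkm^\alpha)=v_q^{\lan\alpha,\alpha\ran-|\alpha|}\sum_{\udim M=\alpha}u_M=\sum_{\udim M=\alpha}v_q^{-\dim\Ext^1(M,M)}\lan M\ran,\label{eq:one}\\
\Phi_q(\fkm^\omega)[M]=v_q^{e(\omega)-\dim\End M}\cdot\#\{\omega\text{-flags of }M\}.\label{eq:count}
\end{gather}

\subsection{Perverse sheaves}\label{sec:sheaves}
Let $k$ be algebraically closed, and let $\bbE_\nu$ be the space of representations of dimension vector $\nu$, with its action of $\GL_\nu$. For $\omega$ with sum $\nu$, let $\tcF_\omega$ be the variety of pairs consisting of a point of $\bbE_\nu$ and an $\omega$-flag of the corresponding module. It is a vector bundle over a flag variety, of dimension $\dim\GL_\nu-e(\omega)$, and the projection $\rho_\omega:\tcF_\omega\to\bbE_\nu$ is proper. By unique refinement of flags, $\tcF_\omega$ is Lusztig's variety for the monomial $\fkm^\omega$. Put
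$$L_\omega=(\rho_\omega)_!\overline{\bbQ}_\ell[\dim\tcF_\omega].$$

We use Lusztig's general theorem (\cite{L91}, \cite[Chapters 13 and 14]{L93}). Each $L_\omega$ is a direct sum of shifts of simple perverse sheaves. The simple perverse sheaves occurring in this way form a $\cZ$-basis $\bfB$ of $\bff_\cZ$, in such a way that $L_\omega$ has class $\fkm^\omega$ and the shift acts as $v$. For $b,b'\in\bfB$,
\begin{equation}\label{eq:B}
\overline b=b,\qquad(b,b')\in\delta_{b,b'}+v^{-1}\bbZ[[v^{-1}]].
\end{equation}

The sheaves in Theorem \ref{thm:intro} are defined as follows (\cite{L92,LL,Li}). Let $(\bfc,\lambda)\in\cG^a_\nu$ and $m=|\lambda|$. Let $X(\bfc)\subseteq\bbE_\nu$ be the set of modules $M\cong M(\bfc)\oplus Z_{z_1}\oplus\dots\oplus Z_{z_m}$ with distinct $z_i\in U$. It is a smooth irreducible locally closed subvariety. It is an $m$-parameter family of orbits, so
\begin{equation}\label{eq:dimX}
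\dim X(\bfc)=m+\dim\GL_\nu-\dim\End M.
\end{equation}
By (R2) and (R3), $\dim\End M$ depends neither on the field nor on the rational points $z_i$. Ordering the $z_i$ gives a connected Galois covering $\tilde X(\bfc)\to X(\bfc)$ with group $\fkS_m$. The Specht module of $\lambda$ thus defines a local system $\cL_\lambda$ on $X(\bfc)$, and $B(\bfc,\lambda)$ is the class of $\IC(X(\bfc),\cL_\lambda)$. We shall see in Proposition \ref{prop:sheaf} that it lies in $\bfB$.

\section{Irreducible characters and a lower bound for the norm}\label{sec:norm}

\subsection{The elements $N(\bfc,\lambda)$}
Let $k=\bbF_q$. The elements
$$H_l=v_q^{-l|\delta|}\sum_{Z\in\Rh,\ \udim Z=l\delta}u_Z$$
commute, since the Hall algebra of a homogeneous tube is the classical one. Put $H_\lambda=\prod_jH_{\lambda_j}$ and $S_\lambda=\det(H_{\lambda_i-i+j})$, with $H_l=0$ for $l<0$. Then
$$H_\lambda=\sum_\mu K_{\mu\lambda}S_\mu,$$
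where the Kostka numbers satisfy $K_{\lambda\lambda}=1$ and $K_{\mu\lambda}=0$ unless $\mu\geq\lambda$. Let $t_\mu$ be the character of the Specht module of $\mu$. By Young's rule, the character of $\fkS_m$ on the cosets of the Young subgroup $\fkS_\lambda$ is $\sum_\mu K_{\mu\lambda}t_\mu$ (see \cite[Chapter I]{Mac}).

For $(\bfc,\lambda)\in\cG_\nu$, \eqref{eq:split} gives
\begin{equation}\label{eq:N}
N(\bfc,\lambda):=\lan M(\bfc_-)\ran*\lan M(\bfc_0)\ran*S_\lambda*\lan M(\bfc_+)\ran=\sum_{Z\in\Rh}S_\lambda[Z]\,\lan M(\bfc)\oplus Z\ran.
\end{equation}
In particular, $N(\bfc,\lambda)$ involves only modules of type $\bfc$.

\subsection{Character values}
For a partition $\kappa$ of $m$, let $\cX_\kappa$ be the set of isomorphism classes of modules $Z=\bigoplus_iZ_{z_i}$ with distinct $z_i$ of degrees $\kappa_i$. The regular submodules of such a $Z$ are the partial sums. By Lemma \ref{lem:regular}, a $(\lambda_1\delta,\lambda_2\delta,\dots)$-flag of $Z$ is therefore a distribution of the $z_i$ into boxes of total degrees $\lambda_1,\lambda_2,\dots$. The number $g_\lambda(Z)$ of these equals the number of cosets of $\fkS_\lambda$ fixed by a permutation of cycle type $\kappa$. Since $\lan\delta,\delta\ran=0$ and $\dim\End Z=m$, we obtain
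\begin{equation}\label{eq:char}
H_\lambda[Z]=v_q^{-m}g_\lambda(Z),\qquad S_\lambda[Z]=v_q^{-m}t_\lambda(\kappa)\qquad(Z\in\cX_\kappa).
\end{equation}
The second formula follows from the first by inverting the Kostka matrix.

\begin{lemma}\label{lem:norm}
Fix $\nu$. There are numbers $\epsilon_q$, tending to $1$ as $q\to\infty$, such that every real linear combination $h=\sum_{\bfb\in\cG_\nu}y_\bfb N(\bfb)$ satisfies
$$(h,h)\geq\epsilon_q\sum_\bfb y_\bfb^2.$$
In particular, the $N(\bfb)$ are linearly independent for large $q$.
\end{lemma}
\begin{proof}
The curve $U$ has $(1+o(1))q^d/d$ closed points of degree $d$. Hence $|\cX_\kappa|=(1+o(1))q^{|\kappa|}/\zeta_\kappa$, where $\zeta_\kappa$ is the order of the centralizer of a permutation of cycle type $\kappa$. Let $\epsilon_q$ be the minimum of $\zeta_\kappa|\cX_\kappa|q^{-|\kappa|}$ over the finitely many $\kappa$ with $|\kappa|\delta\leq\nu$.

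In \eqref{eq:form}, replace $w(M)$ by $1$ and keep only the modules $M(\bfc)\oplus Z$ with $Z$ in some $\cX_\kappa$. By \eqref{eq:N} and \eqref{eq:char},
$$(h,h)\geq\epsilon_q\sum_\bfc\sum_{\kappa\vdash m(\bfc)}\frac1{\zeta_\kappa}\Big(\sum_\lambda y_{(\bfc,\lambda)}t_\lambda(\kappa)\Big)^2.$$
By the orthogonality of characters, the right side is $\epsilon_q\sum_\bfb y_\bfb^2$.
\end{proof}

\section{Monomial bases and flags}\label{sec:mono}

\subsection{The monomials}
Deng-Du-Xiao (\cite{DDX}) attach to each aperiodic multisegment $\pi$ a \emph{distinguished word} $((j_1,a_1),\dots,(j_p,a_p))$, and any choice of these words will do. Transported to $J_d$, their defining properties are as follows.
\begin{enumerate}
\item[(D1)] If $M(\pi')$ has a flag with factors $L_{d,j_1}^{\oplus a_1},\dots,L_{d,j_p}^{\oplus a_p}$, then $\pi'\leq_G\pi$. The module $M(\pi)$ has exactly one such flag.
\item[(D2)] The coefficient of $\lan M(\pi)\ran$ in $\lan L_{d,j_1}^{\oplus a_1}\ran*\dots*\lan L_{d,j_p}^{\oplus a_p}\ran$ is $1$.
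\end{enumerate}
Property (D1) passes from finite fields to their algebraic closures. It is a first-order statement about finitely many representations of a cyclic quiver defined over $\bbZ$, so it holds over all algebraically closed fields. Put
$$\omega_\pi=(a_1\udim L_{d,j_1},\dots,a_p\udim L_{d,j_p}).$$

For $(\bfc,\lambda)\in\cG^a_\nu$, let $\omega(\bfc,\lambda)$ be the concatenation
$$\big(\bfc(0)\beta_0,\ \bfc(-1)\beta_{-1},\ \dots;\ \ \omega_{\pi_1},\dots,\omega_{\pi_s};\ \ \lambda_1\delta,\lambda_2\delta,\dots;\ \ \dots,\ \bfc(2)\beta_2,\ \bfc(1)\beta_1\big),$$
where zero entries may be omitted. The elements $\fkm(\bfc,\lambda)=\fkm^{\omega(\bfc,\lambda)}$ are the monomials of \cite[Section 9]{XXZ}.

\subsection{Flags}
The next lemma holds over finite and over algebraically closed fields.

\begin{lemma}\label{lem:flags}
Let $(\bfc,\lambda)\in\cG^a_\nu$ and $\omega=\omega(\bfc,\lambda)$. Let $M=M(\bfc')\oplus Z$ have dimension vector $\nu$, with $Z\in\Rh$.
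\begin{enumerate}
\item[(a)] If $M$ has an $\omega$-flag, then $\bfc'\preceq\bfc$.
\item[(b)] If $\bfc'=\bfc$, the $\omega$-flags of $M$ correspond bijectively to the $(\lambda_1\delta,\lambda_2\delta,\dots)$-flags of $Z$. The factors at the entries $\bfc(t)\beta_t$, $a\udim L_{d,j}$ and $\lambda_j\delta$ are respectively $M(\beta_t)^{\oplus\bfc(t)}$, $L_{d,j}^{\oplus a}$ and the factors of the flag of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an $\omega$-flag of $M$. We treat its two ends first.

Let $t>0$ and $T=M(\beta_t)$. Let $M'$ be a module with no summand $M(\beta_u)$ for $0<u<t$, in which $T$ has multiplicity $a'$. If $W\subseteq M'$ is a submodule with $\udim W=a\beta_t$, then by (R1) and (R3),
$$a=\lan\beta_t,\udim W\ran\leq\dim\Hom(T,W)\leq\dim\Hom(T,M')=a'.$$
If $a=a'$, every map $T\to M'$ lands in $W$. So $W$ contains the summand $T^{\oplus a}$, and equals it by dimension.

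Apply this for $t=1,2,\dots$ to the bottom members of the flag, passing to the quotient as long as equality holds. We get $\bfc'_+\geq_L\bfc_+$. If $\bfc'_+=\bfc_+$, the bottom of the flag is the filtration of $M(\bfc_+)$ by its summands $M(\beta_t)^{\oplus\bfc(t)}$. Dually, using $\Hom(-,T)$ and the top quotients, we get $\bfc'_-\geq_L\bfc_-$, and in case of equality the top of the flag is determined in the same way. If either inequality is strict, then $\bfc'\prec\bfc$.

So assume $\bfc'_\pm=\bfc_\pm$. What remains is a flag of $R=M(\bfc'_0)\oplus Z$, whose factors are regular by Lemma \ref{lem:regular}. Consider a factor $W$ of dimension vector $a\udim L$, where $L=L_{d,j}$. Then
$$\dim\Hom(L,W)\geq\lan\udim L,\udim W\ran=a.$$
Since $L$ is a simple regular module with $\End L=k$, the module $L^{\oplus a}$ embeds in $W$. Hence $W\cong L^{\oplus a}$.

Let $R'$ be the member of the flag of $R$ below the part $\omega_{\pi_1},\dots,\omega_{\pi_s}$, so that $\udim R'=|\lambda|\delta$. Then $R/R'$ lies in $\Rnh$, and the flag induces on its $J_d$-component a flag as in (D1). Thus $R/R'\cong M(\bfc''_0)$ with $\bfc''_0\leq_G\bfc_0$. As $\Hom(Z,R/R')=0$, we have $Z\subseteq R'$, and so $m(\bfc')\leq m(\bfc)$. In case of equality, $R'=Z$ and $\bfc'_0=\bfc''_0\leq_G\bfc_0$. This proves (a).

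If $\bfc'=\bfc$, then $R'=Z$, and the flag of $R/R'\cong M(\bfc_0)$ is the unique one given by (D1). So the whole flag is determined by the flag it induces on $Z$. Conversely, every $(\lambda_1\delta,\lambda_2\delta,\dots)$-flag of $Z$ extends to an $\omega$-flag of $M$ in the way just described. This proves (b).
\end{proof}

\subsection{Monomials in the Ringel-Hall algebra}
Let $\cH_q^{\prec\bfc}$ be the span of the $\lan M\ran$ such that $M$ has dimension vector $\nu$ and type $\prec\bfc$.

\begin{proposition}\label{prop:hall}
For $(\bfc,\lambda)\in\cG^a_\nu$, we have
$$\Phi_q(\fkm(\bfc,\lambda))\in\sum_\mu K_{\mu\lambda}N(\bfc,\mu)+\cH_q^{\prec\bfc}.$$
\end{proposition}
\begin{proof}
By Lemma \ref{lem:flags}(a), only modules of type $\preceq\bfc$ occur. By Lemma \ref{lem:flags}(b), the part of type $\bfc$ is unchanged if in each factor $\Phi_q(\fkm^\alpha)$ we keep only the modules listed there. By \eqref{eq:one}, the factors then become $\lan M(\beta_t)^{\oplus\bfc(t)}\ran$, $\lan L_{d,j}^{\oplus a}\ran$ and $H_{\lambda_j}$. By \eqref{eq:split} and (D2), the part of type $\bfc$ of their product is
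$$\lan M(\bfc_-)\ran*\lan M(\bfc_0)\ran*H_\lambda*\lan M(\bfc_+)\ran=\sum_\mu K_{\mu\lambda}N(\bfc,\mu).\qedhere$$
\end{proof}

\subsection{Monomials in the canonical basis}

\begin{proposition}[cf.\ \cite{L92,Li}]\label{prop:sheaf}
The elements $B(\bfc,\lambda)$, $(\bfc,\lambda)\in\cG^a_\nu$, are distinct and form the set $\bfB\cap\bff_\nu$. Moreover,
$$\fkm(\bfc,\lambda)\in\sum_\mu K_{\mu\lambda}B(\bfc,\mu)+\sum_{(\bfc',\mu)\in\cG^a_\nu,\ \bfc'\prec\bfc}\cZ\,B(\bfc',\mu).$$
In particular, the monomials $\fkm(\bfa)$, $\bfa\in\cG^a$, form a $\cZ$-basis of $\bff_\cZ$.
\end{proposition}
\begin{proof}
Put $\omega=\omega(\bfc,\lambda)$, $m=|\lambda|$ and $X=X(\bfc)$. For large $q$, choose $M=M(\bfc)\oplus Z$ with $Z\in\cX_{(1^m)}$. By Proposition \ref{prop:hall} and \eqref{eq:char}, the coefficient of $\lan M\ran$ in $\Phi_q(\fkm^\omega)$ is $v_q^{-m}g_\lambda(Z)\neq0$. By \eqref{eq:count} and Lemma \ref{lem:flags}(b), it is also $v_q^{e(\omega)-\dim\End M}g_\lambda(Z)$. Hence $e(\omega)=\dim\End M-m$, and \eqref{eq:dimX} gives $\dim\tcF_\omega=\dim X$.

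Now work over the algebraically closed field. The image of $\rho_\omega$ is closed and irreducible, and it contains $X$ by Lemma \ref{lem:flags}(b). By the equality of dimensions, it is $\overline X$. Recording which homogeneous tubes occur in each of the factors of dimension vector $\lambda_j\delta$ defines a morphism $\rho_\omega^{-1}(X)\to\tilde X(\bfc)/\fkS_\lambda$ over $X$. It is proper, and it is bijective by Lemma \ref{lem:flags}(b). So by Young's rule, $L_\omega$ restricts on $X$ to $\bigoplus_\mu\cL_\mu^{\oplus K_{\mu\lambda}}[\dim X]$. Since $L_\omega$ is semisimple with support $\overline X$,
$$L_\omega\cong\bigoplus_\mu\IC(X,\cL_\mu)^{\oplus K_{\mu\lambda}}\oplus L',$$
where $L'$ is supported on $\overline X\setminus X$.

As $K_{\lambda\lambda}=1$, this shows that $B(\bfc,\lambda)\in\bfB$. The sheaves for different indices have different supports or different local systems. By Lemma \ref{lem:count}, they exhaust $\bfB\cap\bff_\nu$. If a shift of $\IC(X(\bfc'),\cL_\mu)$ occurs in $L'$, then $\bfc'\neq\bfc$ and $X(\bfc')$ lies in the image of $\rho_\omega$. So $\bfc'\prec\bfc$ by Lemma \ref{lem:flags}(a).
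\end{proof}

\begin{corollary}\label{cor:tri}
For $(\bfc,\lambda)\in\cG^a_\nu$, we have $\Phi_q(B(\bfc,\lambda))\in N(\bfc,\lambda)+\cH_q^{\prec\bfc}$.
\end{corollary}
\begin{proof}
By induction on $\bfc$, we may assume that $\Phi_q(B(\bfc',\mu))\in\cH_q^{\prec\bfc}$ whenever $\bfc'\prec\bfc$. Propositions \ref{prop:hall} and \ref{prop:sheaf} then give
$$\sum_\mu K_{\mu\lambda}\big(\Phi_q(B(\bfc,\mu))-N(\bfc,\mu)\big)\in\cH_q^{\prec\bfc}$$
for all partitions $\lambda$ of $m(\bfc)$. The Kostka matrix is invertible.
\end{proof}

\section{The coproduct and the integral property}\label{sec:int}

\subsection{Restriction to one block}
For a block $\cA$ and $h\in\cH_q$, put $h|_\cA=\sum_{M\in\cA}h[M]\lan M\ran$. The \emph{standard elements} of $\cA$ are the $S_\lambda$ if $\cA=\Rh$, and the $\lan M\ran$ with $M\in\cA$ otherwise. Their labels do not depend on $q$. A \emph{generic combination} is a linear combination whose coefficients are the values at $v_q$ of elements of $\cZ$ independent of $q$.

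We use the existence of Hall polynomials for cyclic quivers (\cite{Ri93,Guo}): for three given multisegments, $g^{M(\pi)}_{M(\pi')M(\pi'')}$ is the value at $q$ of a polynomial with integer coefficients. So a product of standard elements of $\Rnh$ is a generic combination of them.

\begin{lemma}\label{lem:block}
For $x\in\bff_\cZ$ and any block $\cA$, the element $\Phi_q(x)|_\cA$ is a generic combination of the standard elements of $\cA$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:sheaf}, we may assume that $x=\fkm(\bfc,\lambda)$ with $(\bfc,\lambda)\in\cG^a_\nu$.

Let $\cA=\add M(\beta_t)$. There is nothing to prove unless $\nu=a\beta_t$ for some $a$. Let $\bfd$ be the type of $M(\beta_t)^{\oplus a}$. Then $\omega(\bfd,\emptyset)=(\nu)$, and every module of dimension vector $\nu$ has a $(\nu)$-flag. Lemma \ref{lem:flags}(a), over an algebraically closed field, gives $\bfc\preceq\bfd$. So by Proposition \ref{prop:hall}, the coefficient of $\lan M(\beta_t)^{\oplus a}\ran$ in $\Phi_q(x)$ is $1$ if $\bfc=\bfd$ and $0$ otherwise.

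Let $\cA$ be $\Rnh$ or $\Rh$. If $\bfc_-$ or $\bfc_+$ is nonzero, then $\Phi_q(x)|_\cA=0$ by Lemma \ref{lem:flags}(a). Otherwise all entries $\alpha^j$ of $\omega(\bfc,\lambda)$ have defect zero, and Lemma \ref{lem:regular} gives
$$\Phi_q(x)|_\cA=\Phi_q(\fkm^{\alpha^1})|_\cA*\dots*\Phi_q(\fkm^{\alpha^p})|_\cA.$$
For $\cA=\Rh$, each factor is some $H_l$ or $0$ by \eqref{eq:one}. So the product is an integral combination of the $S_\mu$, with coefficients independent of $q$. For $\cA=\Rnh$, each factor is a generic combination of standard elements by \eqref{eq:one}, hence so is the product.
\end{proof}

\subsection{The generic expansion}

\begin{proposition}\label{prop:integral}
For $x\in\bff_\cZ\cap\bff_\nu$ there are unique $\phi_\bfb(x)\in\cZ$, $\bfb\in\cG_\nu$, such that for all $q$,
$$\Phi_q(x)=\sum_{\bfb\in\cG_\nu}\phi_\bfb(x)(v_q)\,N(\bfb).$$
The maps $\phi_\bfb$ are $\cZ$-linear.
\end{proposition}
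\begin{proof}
Let $\cA_1,\dots,\cA_p$ be the blocks $\Rnh$, $\Rh$ and $\add M(\beta_t)$ with $\beta_t\leq\nu$, in the order of (R3). Every module of dimension vector $\nu$ is uniquely of the form $M=A_1\oplus\dots\oplus A_p$ with $A_j\in\cA_j$. By \eqref{eq:split},
$$\lan M\ran=\lan A_1\ran*\dots*\lan A_p\ran,\qquad w(M)=w(A_1)\cdots w(A_p).$$
Write the iterated coproduct of $x$ as a finite sum $\sum x_1\otimes\dots\otimes x_p$ with homogeneous $x_j\in\bff_\cZ$. This expression does not involve $q$. Since $r$ is adjoint to the product and commutes with $\Phi_q$,
$$(\Phi_q(x),\lan M\ran)=\sum\prod_j(\Phi_q(x_j),\lan A_j\ran).$$
Dividing by $w(M)$ gives $\Phi_q(x)[M]=\sum\prod_j\Phi_q(x_j)[A_j]$. In other words,
$$\Phi_q(x)=\sum\Phi_q(x_1)|_{\cA_1}*\dots*\Phi_q(x_p)|_{\cA_p}.$$
Now apply Lemma \ref{lem:block} to each factor. An ordered product of standard elements, one from each block, is an element $N(\bfb)$. This proves existence. Uniqueness, and hence linearity, follows from Lemma \ref{lem:norm}.
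\end{proof}

\section{The PBW basis and the coincidence of the two bases}\label{sec:main}

\subsection{The expansion of the canonical basis}

\begin{proposition}\label{prop:degree}
Let $\bfa\in\cG^a_\nu$ and $\bfb\in\cG_\nu$. Then $\phi_\bfb(B(\bfa))$ equals $1$ if $\bfb=\bfa$, lies in $v^{-1}\bbZ[v^{-1}]$ if $\bfb\prec\bfa$, and is zero otherwise.
\end{proposition}
\begin{proof}
Put $\phi_\bfb=\phi_\bfb(B(\bfa))$. By Corollary \ref{cor:tri}, \eqref{eq:N} and the linear independence of the $N(\bfb)$ for large $q$, we have $\phi_\bfa=1$, and $\phi_\bfb=0$ unless $\bfb\preceq\bfa$. For large $q$, Lemma \ref{lem:norm} now gives
$$1+\sum_{\bfb\prec\bfa}\phi_\bfb(v_q)^2\leq\epsilon_q^{-1}\,(B(\bfa),B(\bfa))\big|_{v=v_q}.$$
By \eqref{eq:B}, the right side tends to $1$ as $q\to\infty$. So $\phi_\bfb(v_q)\to0$ for $\bfb\prec\bfa$, and a Laurent polynomial with this property has only negative powers of $v$.
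\end{proof}

\subsection{The PBW basis}
By Proposition \ref{prop:hall}, we have $\phi_\bfa(\fkm(\bfa))=1$, and $\phi_\bfb(\fkm(\bfa))=0$ unless $\bfb\preceq\bfa$. These are the coefficients used in \cite{XXZ}, since those also give the expansion of $\Phi_q(\fkm(\bfa))$ for large $q$. As in \cite[Definition 9.12]{XXZ}, define recursively
$$E(\bfa)=\fkm(\bfa)-\sum_{\bfb\in\cG^a_\nu,\ \bfb\prec\bfa}\phi_\bfb(\fkm(\bfa))\,E(\bfb)\qquad(\bfa\in\cG^a_\nu).$$
These elements form a $\cZ$-basis of $\bff_\cZ\cap\bff_\nu$, because the monomials do. Induction on $\bfa$ gives $\phi_\bfb(E(\bfa))=\delta_{\bfa,\bfb}$ for $\bfa,\bfb\in\cG^a_\nu$. Therefore
\begin{equation}\label{eq:dual}
x=\sum_{\bfb\in\cG^a_\nu}\phi_\bfb(x)\,E(\bfb)\qquad(x\in\bff_\cZ\cap\bff_\nu).
\end{equation}
In particular, the basis $\{E(\bfa)\}$ is independent of the distinguished words.

\subsection{The bar-invariant basis}
The element $C(\bfa)$ of \cite{XXZ} is defined as the bar-invariant element of
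\begin{equation}\label{eq:C}
E(\bfa)+\sum_{\bfb\in\cG^a_\nu,\ \bfb\prec\bfa}v^{-1}\bbZ[v^{-1}]\,E(\bfb).
\end{equation}
The following theorem shows that such an element exists and is unique, and proves Theorem \ref{thm:intro}.

\begin{theorem}
For every $\bfa\in\cG^a_\nu$, the set \eqref{eq:C} contains exactly one bar-invariant element, namely $B(\bfa)$. Thus $C(\bfa)=B(\bfa)$.
\end{theorem}
\begin{proof}
By \eqref{eq:dual} and Proposition \ref{prop:degree}, the bar-invariant element $B(\bfa)$ lies in \eqref{eq:C}. As this holds for all $\bfa$, the bases $\{B(\bfb)\}$ and $\{E(\bfb)\}$ span the same $\bbZ[v^{-1}]$-module $\Lambda$, and $B(\bfa)\equiv E(\bfa)$ modulo $v^{-1}\Lambda$.

Let $x\in E(\bfa)+v^{-1}\Lambda$ be bar-invariant. The coefficients of $x-B(\bfa)$ in the basis $\bfB$ are bar-invariant elements of $v^{-1}\bbZ[v^{-1}]$, so they vanish. Hence $x=B(\bfa)$.
\end{proof}

The proof also gives the two complements to Theorem \ref{thm:intro} found in \cite{XXZ}. The bases $\{E(\bfa)\}$ and $\{C(\bfa)\}$ are almost orthonormal, by \eqref{eq:B} and the congruence above. By \eqref{eq:dual}, $B(\bfa)$ is the only bar-invariant $x\in\bff_\cZ\cap\bff_\nu$ with $\phi_\bfb(x)\in\delta_{\bfa,\bfb}+v^{-1}\bbZ[v^{-1}]$ for all $\bfb\in\cG^a_\nu$, which justifies the algorithm of \cite[Section 12]{XXZ}.

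\end{document}
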